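\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The general Brannan coefficient conjecture:\\ a monotone majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n(\alpha,\beta,\omega)$ be the coefficient of $z^n$ in $(1+\omega z)^{\alpha}(1-z)^{-\beta}$, where $|\omega|=1$ and $\alpha,\beta\in(0,1]$. Brannan's conjecture states that $|A_n(\alpha,\beta,\omega)|\le A_n(\alpha,\beta,1)$ whenever $n$ is odd. T.~M.~Dunster recently verified it in two papers, by asymptotic approximation and numerical minimisation. A short analytic proof is given here for all odd $n$ at once. Cauchy's formula bounds $|A_n(\alpha,\beta,\omega)|$ by a function of $|1+\omega|$, with equality at $\omega=1$. One substitution and Euler's beta integral show that this function is increasing. No asymptotic approximation or numerical computation is used.
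\end{abstract}

\section{Introduction}

We first state Brannan's conjecture and reduce it to the monotonicity of a real integral. The coefficients in question are given by
\begin{equation}\label{eq:def}
\frac{(1+\omega z)^{\alpha}}{(1-z)^{\beta}}
=\sum_{n=0}^{\infty}A_n(\alpha,\beta,\omega)z^n
\quad (|z|<1,\ |\omega|=1).
\end{equation}
By the binomial theorem, each of them is a polynomial in $\alpha$, $\beta$ and $\omega$. We give a new proof of the following result.

\begin{theorem}\label{thm:Brannan}
If $n$ is a positive odd integer, $\alpha,\beta\in(0,1]$ and $|\omega|=1$, then
\begin{equation}\label{eq:Brannan}
|A_n(\alpha,\beta,\omega)|\le A_n(\alpha,\beta,1).
\end{equation}
\end{theorem}

Brannan \cite{Brannan} posed the problem in 1973, settled $n=3$, and found that \eqref{eq:Brannan} can fail when $n$ is even. The case $\beta=1$ was proved in stages in \cite{Milcetich,BPW,Jayatilake,Szasz,DCS}, and directly in \cite{BR}. Ruscheweyh and Salinas \cite{RS} treated $\alpha=\beta$, and Cot\^{\i}rl\u{a} and Sz\'asz \cite{CS} treated $\frac34\le\alpha\le\beta\le1$.

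The full parameter range, for odd $n\ge5$, was reached by Dunster, who dealt with $|\arg\omega|\le\pi-0.061$ in \cite{DunsterI} and with the remaining arc in \cite{DunsterII}. Both papers start from a majorant for $|A_n|$, which can be written as follows. For $\alpha,\beta\in(0,1)$, $n\ge1$ and $\rho>0$, let
\begin{equation}\label{eq:F}
F_n(\rho)=\frac1\pi\int_1^\infty
\left\{\sin(\pi\beta)\frac{R^{\alpha}}{(t-1)^{\beta}}
+\sin(\pi\alpha)\frac{(t-1)^{\alpha}}{R^{\beta}}\right\}\frac{dt}{t^{n+1}},
\end{equation}
where
\begin{equation}\label{eq:R}
R=R(t,\rho)=\sqrt{(t-1)^2+\rho^2t}.
\end{equation}

\begin{theorem}[Dunster \cite{DunsterI}]\label{thm:majorant}
Let $n$ be a positive odd integer and $\alpha,\beta\in(0,1)$. Then $A_n(\alpha,\beta,1)=F_n(2)$, and
\[
|A_n(\alpha,\beta,\omega)|\le F_n(|1+\omega|)
\quad(|\omega|=1,\ \omega\ne-1).
\]
\end{theorem}

This is a direct application of Cauchy's formula, and its proof is included in Section~\ref{sec:cuts}. The difficulty lies in comparing $F_n(\rho)$ with $F_n(2)$, since the first term in \eqref{eq:F} increases with $\rho$ while the second decreases. In \cite{DunsterI,DunsterII} the comparison is made in three regions of the $(n,\rho)$ plane, using Watson and Meijer-function approximations together with numerically computed minima of functions of up to four variables. All of that is replaced here by the next theorem, which is proved in Section~\ref{sec:monotone} from two calculations carried out in Section~\ref{sec:lemmas}.

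\begin{theorem}\label{thm:monotone}
For $\alpha,\beta\in(0,1)$ and $n\ge1$, the function $F_n$ is strictly increasing on $(0,2]$.
\end{theorem}

Theorem~\ref{thm:Brannan} follows at once. For odd $n$, $\alpha,\beta\in(0,1)$ and $\omega\ne-1$, Theorems~\ref{thm:majorant} and~\ref{thm:monotone} give
\[
|A_n(\alpha,\beta,\omega)|\le F_n(|1+\omega|)\le F_n(2)=A_n(\alpha,\beta,1).
\]
Since $A_n$ is a polynomial in its three arguments, \eqref{eq:Brannan} extends by continuity to the cases in which $\alpha=1$, $\beta=1$ or $\omega=-1$.

\begin{remark}
The closest precedent for Theorem~\ref{thm:monotone} is \cite[Lemma~6.1]{DunsterII}. There the leading term of a large $n$ approximation to $F_n$ is shown to be monotone, in order to remove one variable from a numerical search. We borrow the plan of that proof: differentiate, dispose of $\alpha\ge\beta$ pointwise, and use a single change of sign when $\alpha<\beta$. The new ingredients are the substitution \eqref{eq:y}, which lets the plan work for $F_n$ itself, and the use of the weight $(1-y)^{\beta-\alpha-1}$, against which the two competing terms cancel exactly. The final step \eqref{eq:Chebyshev} is the classical argument for Chebyshev's integral inequality; that inequality was applied in a different way to the case $\beta=1$ in \cite{DCS}.
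\end{remark}

\section{Branch-cut integrals}\label{sec:cuts}

The representation below is equivalent to that of \cite[Lemma~2.1]{DunsterI} on the unit circle. All powers take their principal values.

\begin{lemma}\label{lem:cuts}
Let $\alpha,\beta\in(0,1)$, $n=1,2,3,\ldots$, $|\omega|=1$ and $\omega\ne-1$. Then
\begin{equation}\label{eq:cuts}
A_n(\alpha,\beta,\omega)=\frac1\pi\int_1^\infty
\left\{\sin(\pi\beta)\frac{(1+\omega t)^{\alpha}}{(t-1)^{\beta}}
-(-\omega)^n\sin(\pi\alpha)\frac{(t-1)^{\alpha}}{(1+\bar\omega t)^{\beta}}\right\}
\frac{dt}{t^{n+1}}.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(z)=(1+\omega z)^\alpha(1-z)^{-\beta}$ is analytic in the plane cut along the rays $z=t$ and $z=-\bar\omega t$ ($t\ge1$), which are disjoint because $\omega\ne-1$. In Cauchy's formula
\[
A_n(\alpha,\beta,\omega)=\frac1{2\pi i}\oint_{|z|=1/2}f(z)\,\frac{dz}{z^{n+1}},
\]
deform the contour into a large circle of radius $r$, the two sides of each cut, and circles of radius $\varepsilon$ about $1$ and $-\bar\omega$. The three circles contribute $\mathcal O(r^{\alpha-\beta-n})$, $\mathcal O(\varepsilon^{1-\beta})$ and $\mathcal O(\varepsilon^{1+\alpha})$, respectively. On letting $r\to\infty$ and $\varepsilon\to0$, only the integrals of the jumps across the cuts remain.

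For real $\mu$ and $t>1$, the value of $(1-u)^\mu$ at $u=t+i0$ minus its value at $u=t-i0$ is $-2i\sin(\pi\mu)(t-1)^\mu$. Taking $u=z$ and $\mu=-\beta$ gives the first term of \eqref{eq:cuts}. On the other cut take $u=-\omega z$ and $\mu=\alpha$. Then $1-z=1+\bar\omega u$ and $z^{-n-1}dz=(-\omega)^nu^{-n-1}du$, which gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
If $|\omega|=1$ and $\rho=|1+\omega|$, then $\rho^2=2+2\operatorname{Re}\omega$, and so
\begin{equation}\label{eq:modulus}
|1+\omega t|=|1+\bar\omega t|=R(t,\rho)\quad(t\ge1).
\end{equation}
The triangle inequality in \eqref{eq:cuts} therefore gives $|A_n(\alpha,\beta,\omega)|\le F_n(\rho)$. When $\omega=1$ and $n$ is odd we have $-(-\omega)^n=1$ and $1+t=R(t,2)$, so that \eqref{eq:cuts} reads $A_n(\alpha,\beta,1)=F_n(2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:monotone}}\label{sec:monotone}

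Fix $\alpha,\beta\in(0,1)$ and $n\ge1$, and define
\begin{equation}\label{eq:q}
q(y)=\frac{\sin(\pi\beta)}{\pi\beta}\,y^{-\beta}
-\frac{\sin(\pi\alpha)}{\pi\alpha}\,y^{\alpha}
\quad(0<y<1).
\end{equation}
This function is continuous and strictly decreasing. We need two lemmas, both proved in Section~\ref{sec:lemmas}. The first writes $F_n'$ as an integral in which $n$ and $\rho$ appear only through a decreasing factor.

\begin{lemma}\label{lem:derivative}
For each $\rho\in(0,2]$ there is a positive, strictly decreasing function $W$ on $(0,1)$ such that
\begin{equation}\label{eq:derivative}
F_n'(\rho)=\frac{2\alpha\beta}{\rho}\int_0^1q(y)\,W(y)\,(1-y)^{\beta-\alpha-1}\,dy,
\end{equation}
the integral being absolutely convergent.
\end{lemma}

The second evaluates the integral with that factor removed.

\begin{lemma}\label{lem:beta}
If $\alpha<\beta$, then
\begin{equation}\label{eq:beta}
\int_0^1q(y)\,(1-y)^{\beta-\alpha-1}\,dy=0.
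\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $\rho\in(0,2]$. Suppose first that $\alpha\ge\beta$. Since $\sin(\pi x)/(\pi x)$ is positive and decreasing on $(0,1)$, and $y^{-\beta}>1>y^\alpha$, we have $q>0$. Hence $F_n'(\rho)>0$ by \eqref{eq:derivative}.

If $\alpha<\beta$, then \eqref{eq:beta} forces $q(y_0)=0$ for some $y_0\in(0,1)$. By \eqref{eq:derivative} and \eqref{eq:beta},
\begin{equation}\label{eq:Chebyshev}
F_n'(\rho)=\frac{2\alpha\beta}{\rho}\int_0^1q(y)\,\{W(y)-W(y_0)\}\,(1-y)^{\beta-\alpha-1}\,dy.
\end{equation}
The factors $q(y)$ and $W(y)-W(y_0)$ are both positive for $y<y_0$ and both negative for $y>y_0$. Thus $F_n'(\rho)>0$ in this case too.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:derivative} and~\ref{lem:beta}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
From \eqref{eq:R}, $\partial R/\partial\rho=\rho t/R$. For $t\ge1$ and $\rho$ in a compact subset of $(0,\infty)$, the ratio $R/t$ lies between two positive constants. The integrand of \eqref{eq:F} and its $\rho$ derivative are then bounded by a constant multiple of the integrable function $(t-1)^{-\beta}t^{\alpha-n-1}$. We may therefore differentiate under the integral sign, obtaining
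\begin{align}
F_n'(\rho)
&=\frac\rho\pi\int_1^\infty
\left\{\alpha\sin(\pi\beta)\frac{R^{\alpha-2}}{(t-1)^{\beta}}
-\beta\sin(\pi\alpha)\frac{(t-1)^{\alpha}}{R^{\beta+2}}\right\}\frac{dt}{t^{n}}\notag\\
&=\alpha\beta\rho\int_1^\infty q\!\left(\frac{t-1}{R}\right)R^{\alpha-\beta-2}\,\frac{dt}{t^n}.
\label{eq:Fprime}
\end{align}
Now fix $\rho\in(0,2]$ and substitute
\begin{equation}\label{eq:y}
y=\frac{t-1}{R},\qquad
\frac{dy}{dt}=\frac{R^2-(t-1)\left(t-1+\frac12\rho^2\right)}{R^3}
=\frac{\rho^2(t+1)}{2R^3}.
\end{equation}
As $t$ runs from $1$ to $\infty$, $y$ increases strictly from $0$ to $1$. Since $R=(R-t+1)/(1-y)$, the substitution turns \eqref{eq:Fprime} into \eqref{eq:derivative}, with
\begin{equation}\label{eq:W}
W(y)=\frac{(R-t+1)^{1+\alpha-\beta}}{t^n(t+1)},\qquad t=t(y).
\end{equation}

By \eqref{eq:R}, $R-t+1>0$. Because $\rho\le2$, we can write $\rho=|1+\omega|$ with $|\omega|=1$. Then $R-t=|1+\omega t|-t$ by \eqref{eq:modulus}, and the triangle inequality shows that this is nonincreasing in $t$. As $1+\alpha-\beta>0$, the numerator in \eqref{eq:W} is positive and nonincreasing, while the denominator is strictly increasing. Hence $W$ is positive and strictly decreasing.
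\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
We use Euler's beta integral and reflection formula \cite[Eqs.~5.12.1 and~5.5.3]{DLMF}, in the forms
\[
\int_0^1y^{a-1}(1-y)^{b-1}\,dy=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)},
\qquad
\frac{\sin(\pi x)}{\pi x}=\frac1{\Gamma(1+x)\Gamma(1-x)},
\]
for $a,b>0$ and $0<x<1$. They show that the integral in \eqref{eq:beta} equals
\[
\frac{1}{\Gamma(1+\beta)\Gamma(1-\beta)}\,
\frac{\Gamma(1-\beta)\Gamma(\beta-\alpha)}{\Gamma(1-\alpha)}
-\frac{1}{\Gamma(1+\alpha)\Gamma(1-\alpha)}\,
\frac{\Gamma(1+\alpha)\Gamma(\beta-\alpha)}{\Gamma(1+\beta)},
\]
which is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPW}
R.~W. Barnard, K.~Pearce and W.~Wheeler,
\emph{On a coefficient conjecture of Brannan},
Complex Variables Theory Appl., 33 (1997), pp.~51--61.

\bibitem{BR}
R.~W. Barnard and K.~C. Richards,
\emph{A direct proof of Brannan's conjecture for $\beta=1$},
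J. Math. Anal. Appl., 493 (2021).

\bibitem{Brannan}
D.~A. Brannan,
\emph{On coefficient problems for certain power series},
in Proceedings of the Symposium on Complex Analysis (Canterbury, 1973),
London Math. Soc. Lecture Note Ser. 12, Cambridge University Press, 1974, pp.~17--27.

\bibitem{CS}
L.-I. Cot\^{\i}rl\u{a} and R.~Sz\'asz,
\emph{On the general case of Brannan conjecture},
J. Math. Inequal., 18 (2024).

\bibitem{DCS}
E.~Deniz, M.~\c{C}a\u{g}lar and R.~Sz\'asz,
\emph{The solution of the Brannan conjecture},
arXiv:1906.09498, 2019.

\bibitem{DunsterI}
T.~M. Dunster,
\emph{The general Brannan coefficient conjecture I: Watson-lemma approximations},
arXiv:2602.15308, 2026.

\bibitem{DunsterII}
T.~M. Dunster,
\emph{The general Brannan coefficient conjecture II: Meijer-function approximations},
arXiv:2606.11621, 2026.

\bibitem{Jayatilake}
U.~C. Jayatilake,
\emph{Brannan's conjecture for initial coefficients},
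Complex Var. Elliptic Equ., 58 (2013), pp.~685--694.

\bibitem{Milcetich}
J.~G. Milcetich,
\emph{On a coefficient conjecture of Brannan},
J. Math. Anal. Appl., 139 (1989), pp.~515--522.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov/}.

\bibitem{RS}
S.~Ruscheweyh and L.~Salinas,
\emph{On Brannan's coefficient conjecture and applications},
Glasg. Math. J., 49 (2007), pp.~45--52.

\bibitem{Szasz}
R.~Sz\'asz,
\emph{On the Brannan's conjecture},
Mediterr. J. Math., 17 (2020); arXiv:1710.09153.

\end{thebibliography}

\end{document}
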